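\documentclass[12pt]{article}
\usepackage{mathtools,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\curlc}{\operatorname{\mathring{curl}}}
\newcommand{\gradc}{\operatorname{\mathring{grad}}}
\let\phi\varphi
\let\leq\leqslant
\let\geq\geqslant
\newtheorem{thmI}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{A geometric characterisation of the closed range property of the curl}
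\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the uniformly Lipschitz open sets on which the curl has closed range, that is, on which the Maxwell operator has a spectral gap above zero. The sets may be unbounded and of arbitrary topology. The range is closed if and only if one component of the complement, with its path metric, is quasi-isometric to the whole space via the inclusion, and all other components have uniformly bounded diameter. The criterion is the same in every dimension $d\geq2$ and in every $L_p$, $1\leq p<\infty$. The best constant $c$ in the closed range inequality and a connectivity radius $R$ of the complement satisfy $R\lesssim c\log c$ and $c\lesssim R^{d+1}$. Both estimates are sharp for Maxwell's equations. As an application, we compute the harmonic Dirichlet fields and decide, within this class of sets, when a nonlocal $H$-topology is defined and when it is unique.
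\end{abstract}

\tableofcontents

\section{Introduction}

Consider electromagnetic fields in an open set $\Omega\subseteq\R^3$ whose complement $K$ is a perfect conductor. Let $\curlc$ be the curl with the electric boundary condition, that is, the closure in $L_2(\Omega)^3$ of the curl on test fields, and let $\curl$ be its adjoint. The ranges of these two operators are closed if and only if, for some $c<\infty$,
\begin{equation}\label{eq:cri}
 \dist\bigl(E,\ker(\curlc)\bigr)\leq c\,\|\curl E\|\qquad(E\in\dom(\curlc)).
\end{equation}
The reciprocal of the best constant is the bottom of the positive spectrum of the Maxwell operator, the cut-off frequency of $\Omega$. The solution theory of the static equations, low frequency expansions and exponential stability under damping all depend on \eqref{eq:cri}, see \cite[Sections 1 and 2]{PW26}. So does nonlocal homogenisation. Waurick \cite{W25} calls $\Omega$ \textbf{range closed} if the curl and the Dirichlet gradient $\gradc$ have closed range, and he constructs nonlocal $H$-topologies on such sets. The geometric meaning of this hypothesis is left open there.

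For the gradient and the divergence, a closed range amounts to a scalar Poincar\'e inequality, and necessary and sufficient conditions are classical, see \cite{Maz,MS05}. For the curl, the answer has been known for particular classes of domains. On bounded weak Lipschitz domains, \eqref{eq:cri} follows from compactness \cite{Pic84}. It holds in a straight cylinder with bounded Lipschitz cross-section exactly if the cross-section is simply connected, see \cite[Example 10]{ABMW} and the survey in \cite[Section 2]{FM26}. Pauly and Waurick \cite{PW26} recently proved that it holds on a global bi-Lipschitz image of a cuboid exactly if the cuboid is bounded in two directions. The aim of the present article is to settle the question for all uniformly Lipschitz sets.

We work in $\R^d$, $d\geq2$, with $\curl E\coloneqq(\partial_iE_j-\partial_jE_i)_{i<j}$. For $1\leq p<\infty$ we define $\curlc$ in $L_p$ as above, and we let $c_p(\Omega)\in[0,\infty]$ be the best constant in the $L_p$-version of \eqref{eq:cri}. The range of $\curlc$ is closed in $L_p$ if and only if $c_p(\Omega)<\infty$, see \cite[Theorem IV.1.6]{Gol}.

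An open set $\Omega$ is \textbf{uniformly Lipschitz} if there are $r>0$ and $\Lambda\geq1$ with the following property. For every $z\in\partial\Omega$ there is a $\Lambda$-bi-Lipschitz map from an open set $U_z\supseteq B(z,r)$ onto $B(0,\Lambda r)$ which takes $z$ to $0$ and $U_z\cap\Omega$ onto the open upper half ball. This is a condition at one small scale, and it does not restrict the global shape of $\Omega$.

We call $K\coloneqq\R^d\setminus\Omega$ a \textbf{net} if there are a component $K_\infty$ of $K$ and a number $\ell\geq1$ such that
\begin{enumerate}
\item[\textbf{(n1)}] $\dist(x,K_\infty)\leq\ell$ for all $x\in\R^d$;
\item[\textbf{(n2)}] any $y,z\in K_\infty$ are joined by a path in $K_\infty$ of length at most $\ell(1+|y-z|)$;
\item[\textbf{(n3)}] all other components of $K$ have diameter at most $\ell$.
\end{enumerate}
Our main result is the following.

\begin{thmI}[characterisation of the closed range property]\label{thm:main}
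Let $d\geq2$ and let $\Omega\subseteq\R^d$ be uniformly Lipschitz. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\curlc$ has closed range in $L_p$ for some $p\in[1,\infty)$;
\item[(ii)] $\curlc$ has closed range in $L_p$ for all $p\in[1,\infty)$;
\item[(iii)] $\R^d\setminus\Omega$ is a net.
\end{enumerate}
\end{thmI}

Thus handles, knots and links play no role. It only matters which points of the conductor can be joined, and by how long a path. The complement of a hollow waveguide is a net, and so is a three-dimensional wire mesh. The complement of an exterior domain violates (n1), and that of the half slab $(0,1)\times(0,\infty)\times\R$ violates (n2). The conductor of a coaxial cable violates (n3), as do two interpenetrating meshes. For a periodic conductor the criterion reduces to the existence of exactly one unbounded component, see Corollary \ref{cor:periodic}.

Theorem \ref{thm:main} is deduced from a quantitative statement. A \textbf{chain} is a finite sequence in $K$ whose consecutive points have distance at most $1$. A \textbf{cluster} is a class of points of $K$ that can be joined by chains. For $R\geq10$, we call a cluster \textbf{large} if its diameter is at least $R$, and \textbf{small} otherwise. We say that $K$ is \textbf{$R$-connected} if, for every $x\in\R^d$,
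\begin{enumerate}
\item[\textbf{(c1)}] $B(x,R)$ meets a large cluster;
\item[\textbf{(c2)}] any two points of $B(x,6R)$ that lie in large clusters are joined by a chain in $B(x,20R)$.
\end{enumerate}
The \textbf{connectivity radius} $R(\Omega)\in[10,\infty]$ is the infimum of all such $R$. The next result holds for the \emph{$p$-regular} sets introduced in Section \ref{sec:reg}. After a dilation, every uniformly Lipschitz set is $p$-regular and its clusters are the components of $K$.

\begin{thmI}[sharp bounds for the closed range constant]\label{thm:quant}
Let $\Omega\subseteq\R^d$ be $p$-regular with constant $M$, and put $c\coloneqq2+c_p(\Omega)$. Then
\[
 R(\Omega)\leq C\,c\log c\qquad\text{and}\qquad c\leq C\,R(\Omega)^{d+1},
\]
where $C$ depends only on $d$, $p$ and $M$. For $d=3$ and $p=2$, each inequality is attained up to a constant factor along a sequence of sets with common Lipschitz constants and $R(\Omega)\to\infty$.
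\end{thmI}

We apply this to the setting of \cite{W25}. Let $\cH_D(\Omega)\coloneqq\ker(\dive)\cap\ker(\curlc)$ be the space of harmonic Dirichlet fields. For $0<\alpha<\beta$, let $\mathcal M(\alpha,\beta)$ consist of the bounded operators $a$ on $L_2(\Omega)^3$ with $\operatorname{Re}a\geq\alpha$ and $\operatorname{Re}a^{-1}\geq1/\beta$. For range closed $\Omega$, choose a closed subspace $\cH_0$ with $\ran(\gradc)\subseteq\cH_0\subseteq\ker(\curlc)$, and write $a=(a_{jk})_{j,k\in\{0,1\}}$ according to $\cH_0\oplus\cH_0^\bot$. The associated \textbf{nonlocal $H$-topology} is the coarsest topology on $\mathcal M(\alpha,\beta)$ for which $a_{00}^{-1}$, $a_{00}^{-1}a_{01}$, $a_{10}a_{00}^{-1}$ and $a_{11}-a_{10}a_{00}^{-1}a_{01}$ depend continuously on $a$ in the weak operator topology.

\begin{thmI}[harmonic fields and nonlocal $H$-topologies]\label{thm:harm}
Let $\Omega\subseteq\R^3$ be uniformly Lipschitz. Then $\Omega$ is range closed if and only if $K$ is a net. In this case, let $I$ be the set of bounded components of $K$.

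(a) The potential differences between the members of $I$ and $K_\infty$ define an isomorphism $\cH_D(\Omega)\to\ell_2(I)$.

(b) There is exactly one nonlocal $H$-topology on $\mathcal M(\alpha,\beta)$ if and only if $I$ is finite.
\end{thmI}

We comment on related work and on the origin of the methods. Ferraresso and Marletta \cite{FM26} relate the essential spectrum of $\curl\curlc$ to the geometry at infinity, with precise results for horns. Corollary \ref{cor:ess} decides whether $0$ belongs to this spectrum for every uniformly Lipschitz set. For bounded domains, Theorem \ref{thm:harm}(a) goes back to Picard \cite{Pic82}. In physics it is known that a connected periodic wire mesh has a cut-off frequency \cite{PHSY}, whereas interpenetrating meshes carry waves of arbitrarily low frequency \cite{CHZPC}. The role of connectivity in the homogenisation of periodic perfect conductors is studied in \cite{SU}.

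The conditions (c1) and (c2) are modelled on the good boxes of percolation theory, see \cite{AP}. That a spectral gap yields exponential localisation is the principle of Combes and Thomas \cite{CT}. Localisation by slowly varying cut-offs is a known way to obtain results independent of $p$ under polynomial volume growth, see \cite{Tes}. The extension of a scalar potential from the conductor in Proposition \ref{prop:reg} follows the usual construction of regular decompositions, see \cite{BS}. Lemma \ref{lem:away} uses Whitney forms \cite{Whi}.

The main difficulty is the kernel in \eqref{eq:cri}. It contains a free potential for each of possibly infinitely many clusters, whose sizes are not known to be bounded, so the distance of a test field to the kernel is hard to estimate. We show instead that a closed range allows one to split a locally curl free field into exponentially localised elements of the kernel, up to a small error. The potential of such an element almost vanishes on \emph{every} large cluster. Hence large clusters cannot be held at different potentials, even locally, and this forces them to be connected.

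Section \ref{sec:reg} contains the local theory. The two inequalities of Theorem \ref{thm:quant} are proved in Sections \ref{sec:nec} and \ref{sec:suff}, and the latter section ends with the proof of Theorem \ref{thm:main}. Section \ref{sec:harm} is devoted to Theorem \ref{thm:harm}. The examples in Section \ref{sec:ex} establish sharpness. They also show that, without uniformity, being a net is neither necessary nor sufficient.

Throughout, $\|\cdot\|_S$ is the norm of $L_p(S)$, we write $\|\cdot\|\coloneqq\|\cdot\|_{\R^d}$, and $\|u\|_{1,S}\coloneqq\|u\|_S+\|\nabla u\|_S$. Balls are open, and $S_s\coloneqq\{x;\dist(x,S)<s\}$. The symbol $\lesssim$ hides a constant depending only on $d$, $p$ and $M$. It suffices to consider real-valued fields.

\section{Regular domains}\label{sec:reg}

Let $\Omega\subseteq\R^d$ be open and $1\leq p<\infty$. We abbreviate
\[
 \cV\coloneqq\dom(\curlc),\qquad \cN\coloneqq\ker(\curlc),\qquad \cW\coloneqq W^{1,p}_0(\Omega),
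\]
and extend the elements of these spaces by zero to $\R^d$. We have $\nabla\cW\subseteq\cN$. Both $\cV$ and $\cW$ are stable under multiplication by bounded Lipschitz functions $\zeta$, and $\curl(\zeta E)=\zeta\curl E+\nabla\zeta\wedge E$, where $|a\wedge b|\leq|a||b|$. If $E$ and $\curl E$ are in $L_p(\R^d)$ and $E$ vanishes on $K_s$ for some $s>0$, then $E\in\cV$, by truncation and mollification. The analogous statement holds for $\cW$.

We use the Poincar\'e lemma in the following form. If $B$ is a ball of radius $s$ and $E,\curl E\in L_p(B)$, then
\begin{equation}\label{eq:PL}
 E=A+\nabla\phi\ \text{ on }B,\qquad\phi\in W^{1,p}(B),\qquad\|A\|_B\lesssim s\|\curl E\|_B .
\end{equation}
This follows from the averaged homotopy formula of \cite[Section 4]{IL}. The kernel of the homotopy operator is $O(|x-y|^{1-d})$, so the case $p=1$ is included.

We fix the lattice $\Gamma\coloneqq d^{-1/2}\Z^d$ and a partition of unity $\theta_i=\theta(\cdot-i)$, $i\in\Gamma$, with $0\leq\theta\in C_c^\infty(B(0,1))$. For $S\subseteq\R^d$ we put
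\[
 \eta_S\coloneqq\min\bigl\{1,(2-4\dist(\cdot,S))_+\bigr\}.
\]
This function is $4$-Lipschitz, equals $1$ on $S_{1/4}$ and vanishes outside $S_{1/2}$. Points of distinct clusters are more than $1$ apart. Hence the sets $Z_{1/2}$, where $Z$ runs through the clusters, form a disjoint and locally finite family.

We call $\Omega$ \textbf{$p$-regular} with constant $M\geq21$ if, for all $z\in K$,
\begin{enumerate}
\item[\textbf{(r1)}] $\|u\|_{B(z,1/2)}\leq M\|\nabla u\|_{B(z,1/2)}$ for all $u\in\cW$;
\item[\textbf{(r2)}] for all $E\in\cV$ there is $u\in\cW$ with $\|E-\nabla u\|_{B(z,20)}\leq M\|\curl E\|_{B(z,M)}$.
\end{enumerate}
These conditions hold whenever $K$ is, uniformly and locally, a Sobolev extension set in the following sense.

\begin{proposition}\label{prop:reg}
(a) Let $M\geq21$, and assume the following for all $z\in K$. We have $|K\cap B(z,s)|\geq s^d/M$ for $0<s\leq1$, and for every $\phi\in W^{1,p}(B(z,M))$ there is $\tilde\phi\in W^{1,p}(B(z,21))$ with
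\[
 \tilde\phi=\phi\ \text{ a.e.\ on }K\cap B(z,21),\qquad\|\nabla\tilde\phi\|_{B(z,21)}\leq M\|\nabla\phi\|_{K\cap B(z,M)}.
\]
Then $\Omega$ is $p$-regular, with a constant depending only on $d$, $p$ and $M$.

(b) Let $\Omega$ be uniformly Lipschitz with $r=100$. Then $\Omega$ is $p$-regular for all $p\in[1,\infty)$, with a constant depending only on $d$, $p$ and $\Lambda$. Any two points of $K$ at distance at most $1$ are joined by a path in $K$ of length at most $\Lambda^2$. In particular, the clusters are the components of $K$.
\end{proposition}
\begin{proof}
(a) Condition (r1) is Poincar\'e's inequality for functions vanishing on a fixed portion of a ball. Let $u\in W^{1,p}(\R^d)$ vanish a.e.\ on $K$. The same inequality on balls of radius $2s$ gives $\|u\|_{K_s}\lesssim s\|\nabla u\|_{K_{2s}}=o(s)$ as $s\to0$. Cutting off at distance $s$ from $K$ therefore shows that $u\in\cW$.

Now let $E\in\cV$ and apply \eqref{eq:PL} on $B(z,M)$. Then $\nabla\phi=-A$ a.e.\ on $K\cap B(z,M)$. Take $\zeta\in C_c^\infty(B(z,21))$ with $\zeta=1$ on $B(z,20)$. By the above, $u\coloneqq\zeta(\phi-\tilde\phi)\in\cW$. On $B(z,20)$ we have $E-\nabla u=A+\nabla\tilde\phi$, which yields (r2).

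(b) We check the assumptions of (a). If $B(z,21)\subseteq K$, take $\tilde\phi=\phi$. Otherwise there is $z'\in\partial\Omega\cap B(z,21)$. Then $B(z,21)\subseteq U_{z'}\subseteq B(z,21+100\Lambda^2)$, and we define $\tilde\phi$ by even reflection in the chart. Similarly, either $B(z,s/2)\subseteq K$, or $K\cap B(z,s)$ contains the preimage of a half ball of radius $s/(2\Lambda)$ under a chart. Finally, two points of $K$ at distance at most $1$ either span a segment in $K$ or lie in a common chart. In the latter case we join their images by a segment in the lower half ball.
\end{proof}

Every element of $\cN$ is curl free in $\R^d$, so it equals $\nabla\psi$ for some $\psi\in W^{1,p}_{\mathrm{loc}}(\R^d)$. Such a potential has a value on each cluster.

\begin{lemma}\label{lem:values}
Let $\Omega$ be $p$-regular. Then
\begin{equation}\label{eq:const}
 |a|\lesssim\|a+u\|_{1,B(z,1/2)}\qquad(a\in\R,\ u\in\cW,\ z\in K).
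\end{equation}
If $\nabla\psi\in\cN$ and $Z$ is a cluster, there is a unique number $\psi[Z]$ such that, for every $z\in Z$, the function $\psi-\psi[Z]$ agrees on $B(z,20)$ with an element of $\cW$. This number depends linearly on $\psi$, and
\begin{equation}\label{eq:value}
 |\psi[Z]|\lesssim\|\psi\|_{1,B(z,1/2)}\qquad(z\in Z).
\end{equation}
\end{lemma}
\begin{proof}
Estimate \eqref{eq:const} follows from (r1) and the triangle inequality. By (r2), for every $z\in K$ we have $\psi=a_z+u_z$ on $B(z,20)$ with $a_z\in\R$ and $u_z\in\cW$. If $|z-z'|\leq1$, then $a_z-a_{z'}+u_z-u_{z'}=0$ on $B(z,1/2)$, so $a_z=a_{z'}$ by \eqref{eq:const}. The remaining assertions also follow from \eqref{eq:const}.
\end{proof}

\section{From a closed range to connectivity}\label{sec:nec}

In this section we prove the first inequality of Theorem \ref{thm:quant}. We assume $c\coloneqq2+c_p(\Omega)<\infty$ and put $t\coloneqq1/(8c)$. Thus every $G\in\ran(\curlc)$ equals $\curl F$ for some $F\in\cV$ with $\|F\|\leq c\|G\|$. The first two lemmas hold for arbitrary open sets.

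\begin{lemma}\label{lem:decay}
Let $E\in\cV$, and let $\curl E$ vanish outside $B(y,\rho)$. Then there is $F\in\cV$ with
\[
 \curl F=\curl E\qquad\text{and}\qquad\bigl\|e^{t(|\cdot-y|-\rho)_+}F\bigr\|\leq4c\|\curl E\|.
\]
\end{lemma}
\begin{proof}
Let $\rho_k\coloneqq\rho+2ck$. Choose $0\leq\zeta_k\leq1$ equal to $1$ on $B(y,\rho_k)$ and to $0$ outside $B(y,\rho_{k+1})$, with $|\nabla\zeta_k|\leq1/(2c)$. Put $G_0\coloneqq\curl E$. Suppose that $G_k\in\ran(\curlc)$ vanishes outside $B(y,\rho_k)$. Choose $F_k\in\cV$ with $\curl F_k=G_k$ and $\|F_k\|\leq c\|G_k\|$, and put
\[
 G_{k+1}\coloneqq G_k-\curl(\zeta_kF_k)=-\nabla\zeta_k\wedge F_k .
\]
Then $G_{k+1}\in\ran(\curlc)$ vanishes outside $B(y,\rho_{k+1})$, and $\|G_{k+1}\|\leq\|G_k\|/2$. Hence $F\coloneqq\sum_k\zeta_kF_k$ converges in $\cV$, and $\curl F=G_0$. The weighted norm of $F$ is at most $c\|G_0\|\sum_{k\geq0}2^{-k}e^{(k+1)/4}\leq4c\|G_0\|$.
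\end{proof}

Next, we split a field into localised elements of the kernel and a remainder that is small far from the support of its curl. Let $L\coloneqq C_0c$, where $C_0\geq16$ depends only on $d$ and is fixed in the next proof. For a $1$-Lipschitz function $f\colon\R^d\to[0,\infty)$ we put
\[
 [F]_f\coloneqq\sum_{j\in\Gamma}e^{-f(Lj)/L}\,\|F\|_{B(Lj,L)} .
\]

\begin{lemma}\label{lem:split}
Let $E\in\cV$ have compact support, and let $m\geq1$ be an integer. Then
\[
 E=E^*+\sum_\nu Q_\nu
\]
with $E^*\in\cV$ and countably many $Q_\nu\in\cN$, and there are points $y_\nu$ such that the numbers $a_\nu\coloneqq\|e^{t|\cdot-y_\nu|}Q_\nu\|$ and the field $E^*$ satisfy, for all $f$ as above,
\begin{align}
 [E^*]_f&\lesssim2^{-m}[E]_f+c\,[\curl E]_f,\label{eq:rest}\\
 \sum_\nu e^{-f(y_\nu)/L}a_\nu&\lesssim m\bigl([E]_f+c\,[\curl E]_f\bigr).\label{eq:atoms}
\end{align}
\end{lemma}
\begin{proof}
Let $\chi_j\coloneqq\theta_j(\cdot/L)$, and let $F\in\cV$ satisfy $[F]_0+[\curl F]_0<\infty$. Then
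\[
 b_j\coloneqq\|\curl(\chi_jF)\|\leq L^{-1}\|\nabla\theta\|_\infty\|F\|_{B(Lj,L)}+\|\curl F\|_{B(Lj,L)}.
\]
Apply Lemma \ref{lem:decay} to $\chi_jF$ with $y=Lj$ and $\rho=L$, and call the resulting field $F_j$. Since $tL\geq2$,
\[
 \|F_j\|_{B(Lk,L)}\leq4c\,e^{-2(|k-j|-2)_+}\,b_j\qquad(k\in\Gamma).
\]
The series $F'\coloneqq\sum_jF_j$ converges in $\cV$, and $\curl F'=\curl F$. Using $e^{-f(Lk)/L}\leq e^{|k-j|}e^{-f(Lj)/L}$, we obtain
\[
 [F']_f\leq C_1c\bigl(L^{-1}[F]_f+[\curl F]_f\bigr),
\]
where $C_1$ depends only on $d$. We fix $C_0\coloneqq\max\{16,2C_1\}$, so that
\begin{equation}\label{eq:contr}
 [F']_f\leq\tfrac12[F]_f+C_1c\,[\curl F]_f .
\end{equation}
Moreover, $F-F'=\sum_j(\chi_jF-F_j)$. Each summand belongs to $\cN$, and
\begin{equation}\label{eq:onestep}
 \sum_je^{-f(Lj)/L}\bigl\|e^{t|\cdot-Lj|}(\chi_jF-F_j)\bigr\|\lesssim[F]_f+c\,[\curl F]_f ,
\end{equation}
because $e^{tL}$ depends only on $d$. The construction does not involve $f$.

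Put $E^{(0)}\coloneqq E$, $E^{(l+1)}\coloneqq(E^{(l)})'$ and $E^*\coloneqq E^{(m)}$. By \eqref{eq:contr}, $[E^{(l)}]_f\leq2^{-l}[E]_f+2C_1c\,[\curl E]_f$. This gives \eqref{eq:rest}. Summing \eqref{eq:onestep} over the $m$ steps gives \eqref{eq:atoms}.
\end{proof}

The following proposition is the core of the argument. It says that a locally admissible potential takes almost the same value on all large clusters and on all large field free balls.

\begin{proposition}\label{prop:ground}
Let $\Omega$ be $p$-regular. There is $C_2=C_2(d,p,M)$ such that the following holds for $R\geq C_2c\log c$. Let $\phi\colon\R^d\to\R$ be $4$-Lipschitz and constant on $(K\cap B(z,1))_{1/4}$ for every $z\in K\cap B(0,11R)$. Then there is $\mu\in\R$ such that $|\phi(y)-\mu|<1/2$ whenever $y\in B(0,7R)$ and
\begin{enumerate}
\item[(a)] $\phi$ is constant on $B(y,R/2)$, or
\item[(b)] $y$ lies in a large cluster.
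\end{enumerate}
\end{proposition}
\begin{proof}
Taking $C_2$ large, we may assume $R\geq L\geq32$. Let $\zeta\in C_c^\infty(B(0,10R))$ equal $1$ on $B(0,9R)$, with $|\zeta|,|\nabla\zeta|\leq1$. The field $E\coloneqq\zeta\nabla\phi$ vanishes on $K_{1/4}$, so $E\in\cV$. Both $E$ and $\curl E=\nabla\zeta\wedge\nabla\phi$ are bounded by $4$, and hence
\[
 [E]_0+[\curl E]_0\lesssim(R/L)^dL^{d/p}\leq R^d.
\]
We apply Lemma \ref{lem:split} with $m=\lceil R\rceil$ and put
\[
 \varepsilon\coloneqq c^2R^{d+1}e^{-R/(3L)}.
\]
By \eqref{eq:atoms} with $f=0$, we have $\sum_\nu a_\nu\lesssim cR^{d+1}$.

First step: the potentials of the $Q_\nu$. Write $Q_\nu=\nabla\psi_\nu$, and let $g(y)$ be the mean of $\psi_\nu$ over $B(y,1)$. Then $|\nabla g(y)|\lesssim a_\nu e^{-t|y-y_\nu|}$. So $g$ has a limit along every ray from $y_\nu$. Since $d\geq2$, the oscillation of $g$ on $\partial B(y_\nu,s)$ is $O(se^{-ts})$, and all these limits agree. We normalise $\psi_\nu$ so that they vanish. Integration along rays and Poincar\'e's inequality give
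\begin{equation}\label{eq:psinu}
 \|\psi_\nu\|_{1,B(y,1)}\lesssim c\,a_\nu e^{-t|y-y_\nu|}\leq c\,a_\nu e^{-|y-y_\nu|/L}\qquad(y\in\R^d).
\end{equation}
In particular, $\psi\coloneqq\sum_\nu\psi_\nu$ converges in $W^{1,p}_{\mathrm{loc}}(\R^d)$, and $\nabla\psi=E-E^*\in\cN$.

Second step: the remainder. We use \eqref{eq:rest} with $f=|\cdot|$. Since $\curl E=0$ on $B(0,9R)$ and $2^{-R}\leq e^{-9R/L}$,
\[
 \|E^*\|_{B(0,8R)}\lesssim e^{8R/L}[E^*]_f\lesssim cR^de^{-R/L}.
\]
On $B(0,8R)$ we have $E^*=\nabla(\phi-\psi)$. Let $\mu$ be the mean of $\phi-\psi$ over this ball. Poincar\'e's inequality yields
\begin{equation}\label{eq:mu}
 \|\phi-\psi-\mu\|_{1,B(0,8R)}\lesssim\varepsilon .
\end{equation}

Third step: evaluation at $y$. In case (a), $E$ and $\curl E$ vanish on $B(y,R/2)$. Thus \eqref{eq:psinu} and \eqref{eq:atoms} with $f=|\cdot-y|$ give $\|\psi\|_{B(y,1)}\lesssim c^2R^{d+1}e^{-R/(2L)}\leq\varepsilon$. By \eqref{eq:mu}, $|\phi(y)-\mu|\lesssim\varepsilon$.

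In case (b), let $Z$ be the cluster of $y$. For each $\nu$, it contains a point at distance at least $R/3$ from $y_\nu$. Using \eqref{eq:value} and \eqref{eq:psinu} at that point, we get $|\psi_\nu[Z]|\lesssim c\,a_\nu e^{-R/(3L)}$. By \eqref{eq:value}, $\psi[Z]=\sum_\nu\psi_\nu[Z]$, so $|\psi[Z]|\lesssim\varepsilon$. The function $\phi-\phi(y)$ vanishes on $K_{1/4}\cap B(y,3/4)$, and so it agrees on $B(y,1/2)$ with an element of $\cW$. On this ball we therefore have
\[
 \phi-\psi-\mu=\bigl(\phi(y)-\psi[Z]-\mu\bigr)+u\qquad\text{for some }u\in\cW .
\]
Now \eqref{eq:const} and \eqref{eq:mu} again give $|\phi(y)-\mu|\lesssim\varepsilon$.

Finally, with $s\coloneqq R/c\geq C_2\log c$ we have $\varepsilon=c^{d+3}s^{d+1}e^{-s/(3C_0)}$. This tends to $0$ as $C_2\to\infty$, uniformly in $c\geq2$.
\end{proof}

\begin{theorem}\label{thm:nec}
Let $\Omega$ be $p$-regular with $c=2+c_p(\Omega)<\infty$. Then $K$ is $R$-connected for all $R\geq C_2c\log c$.
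\end{theorem}
\begin{proof}
By translation it suffices to verify (c1) and (c2) at $x=0$.

Suppose that $B(0,R)$ meets no large cluster. Let $S$ be the union of $B(0,R-2)$ and all clusters meeting $B(0,R)$. Then $S\subseteq B(0,2R)$, and every cluster either lies in $S$ or has distance at least $1$ from $S$. Hence Proposition \ref{prop:ground} applies to $\phi\coloneqq\eta_S$. But $\phi=1$ on $B(0,R/2)$, and $\phi=0$ on $B(y,R/2)$ for $|y|=3R$. So $|1-\mu|<1/2$ and $|\mu|<1/2$, which is impossible.

Suppose next that $y,y'\in B(0,6R)$ lie in large clusters and are not joined by a chain in $B(0,20R)$. Let $S$ be the set of points joined to $y$ by such a chain. For $z\in K\cap B(0,11R)$, the set $K\cap B(z,1)$ either lies in $S$ or has distance at least $1$ from $S$. So Proposition \ref{prop:ground} applies to $\phi\coloneqq\eta_S$. As $\phi(y)=1$ and $\phi(y')=0$, we reach the same contradiction.
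\end{proof}

\section{From connectivity to a closed range}\label{sec:suff}

We now prove the second inequality of Theorem \ref{thm:quant}, and then Theorem \ref{thm:main}. We begin by moving a given field away from the conductor.

\begin{lemma}\label{lem:away}
Let $\Omega$ be $p$-regular and $E\in C_c^\infty(\Omega)^d$. Then $E=\nabla u+F+G$, where $u\in\cW$, the field $F\in C_c^\infty(\R^d)^d$ vanishes on $K_3$, and
\[
 \|G\|+\|\curl F\|\lesssim\|\curl E\|.
\]
\end{lemma}
\begin{proof}
Call $i\in\Gamma$ \emph{near} if there is $z_i\in K\cap B(i,4)$. For near $i$, let $u_i\in\cW$ be given by (r2) at $z_i$. For all other $i$, let $u_i$ be the potential from \eqref{eq:PL} on $B(i,3)$. If $E$ vanishes on $B(i,24)$, we take $u_i=0$, so that the sums below are finite. With $b_i\coloneqq\|\curl E\|_{B(i,M+6)}$, we have $\|E-\nabla u_j\|_{B(i,1)}\lesssim b_i$ whenever $|i-j|<2$.

For such $i,j$, let $a_{ij}\coloneqq0$ if both are near. Otherwise let $a_{ij}$ be the mean of $u_j-u_i$ over $B(i,1)$. We claim that
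\[
 \|u_j-u_i-a_{ij}\|_{B(i,1)}\lesssim b_i .
\]
In the second case this is Poincar\'e's inequality. In the first case, $B(i,1)\subseteq B(z_i,5)\subseteq B(z_j,20)$, and (r1) together with Poincar\'e's inequality gives $\|u_j-u_i\|_{B(z_i,5)}\lesssim\|\nabla(u_j-u_i)\|_{B(z_i,5)}\lesssim b_i$.

Put $u\coloneqq\sum_j\theta_ju_j\in\cW$. Since $\sum_j\nabla\theta_j=0$, we have $E-\nabla u=F+G$ with
\[
 F\coloneqq-\sum_{i,j}a_{ij}\theta_i\nabla\theta_j,\qquad
 G\coloneqq\sum_j\theta_j(E-\nabla u_j)-\sum_{i,j}(u_j-u_i-a_{ij})\theta_i\nabla\theta_j .
\]
The above bounds yield $\|G\|\lesssim\|\curl E\|$. Only near indices contribute on $K_3$, so $F$ vanishes there.

For $k\in\Gamma$, the restriction of $\curl F$ to $B(k,1)$ lies in a translate of one fixed finite-dimensional space. On this space the $L_p$-norm is equivalent to the norm obtained by testing against fields in $C_c^\infty(B(k,1))$ of $C^1$-norm at most $1$. As $\curl F=\curl E-\curl G$ in the sense of distributions,
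\[
 \|\curl F\|_{B(k,1)}\lesssim\|\curl E\|_{B(k,1)}+\|G\|_{B(k,1)}.
\]
Summing the $p$-th powers completes the proof.
\end{proof}

\begin{theorem}\label{thm:suff}
If $\Omega$ is $p$-regular and $K$ is $R$-connected, then $c_p(\Omega)\lesssim R^{d+1}$.
\end{theorem}
\begin{proof}
By density and Lemma \ref{lem:away}, it suffices to show $\dist(F,\cN)\lesssim R^{d+1}\|\curl F\|$ for $F\in C_c^\infty(\R^d)^d$ vanishing on $K_3$. For $j\in\Gamma$ put
\[
 B_j\coloneqq B(Rj,2R+1),\qquad B_j^*\coloneqq B(Rj,21R),\qquad b_j\coloneqq\|\curl F\|_{B_j^*}.
\]
By (c1), choose $z_j\in B(Rj,R)$ in a large cluster. Also choose a point $z_Z$ in each small cluster $Z$. We write $\bar\phi(z)$ for the mean of a function $\phi$ over $B(z,2)$.

First step: local potentials. By \eqref{eq:PL}, $F=A_j+\nabla\phi_j$ on $B_j^*$ with
\[
 \|A_j\|_{B_j^*}\lesssim Rb_j,\qquad\text{and hence}\qquad\int_{B_j^*}|A_j|\lesssim R^{d+1-d/p}b_j .
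\]
We normalise $\bar\phi_j(z_j)=0$, and we take $\phi_j=0$ if $F$ vanishes on $B_j^*$. On $K_3\cap B_j^*$ we have $\nabla\phi_j=-A_j$. Thus consecutive points $z,z'$ of a chain in $B(Rj,20R)$ satisfy $|\bar\phi_j(z)-\bar\phi_j(z')|\lesssim\int_{B(z,3)}|A_j|$. In a shortest such chain between given end points, non-consecutive points are more than $1$ apart, so the balls $B(z,3)$ have bounded overlap. Therefore
\begin{equation}\label{eq:chain}
 |\bar\phi_j(z)-\bar\phi_j(z')|\lesssim R^{d+1-d/p}b_j
\end{equation}
whenever $z$ and $z'$ are joined by a chain in $B(Rj,20R)$.

For a cluster $Z$ meeting $B(Rj,3R)$, put $v_{j,Z}\coloneqq0$ if $Z$ is large, and $v_{j,Z}\coloneqq\bar\phi_j(z_Z)$ if $Z$ is small. Let $z\in Z\cap B(Rj,3R)$. If $Z$ is large, then \eqref{eq:chain} applies to $z$ and $z_j$, by (c2). If $Z$ is small, then $Z\subseteq B(Rj,4R)$, and \eqref{eq:chain} applies to $z$ and $z_Z$. In both cases,
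\begin{equation}\label{eq:local}
 \|\phi_j-v_{j,Z}\|_{1,B(z,2)}\lesssim\|A_j\|_{B(z,2)}+R^{d+1-d/p}b_j .
\end{equation}
On $B_j$ we define
\[
 w_j\coloneqq\phi_j-\sum_Z\eta_Z(\phi_j-v_{j,Z}).
\]
Then $w_j=v_{j,Z}$ on $Z_{1/4}\cap B_j$. Choose a maximal $1$-separated subset of each set $Z\cap B(Rj,3R)$. The balls of radius $2$ about its points cover $Z_{1/2}\cap B_j$. The union of these subsets over all $Z$ is still $1$-separated, so it has $O(R^d)$ points. Summing the $p$-th powers of \eqref{eq:local}, we obtain
\begin{equation}\label{eq:wj}
 \|w_j-\phi_j\|_{B_j}+\|F-\nabla w_j\|_{B_j}\lesssim R^{d+1}b_j .
\end{equation}

Second step: comparison of neighbours. Let $B_j\cap B_k\neq\emptyset$. Then $|j-k|\leq5$, so $z_k\in B(Rj,6R)$ and $B\coloneqq B(Rj,7R)\subseteq B_j^*\cap B_k^*$. The function $g\coloneqq\phi_j-\phi_k$ has gradient $A_k-A_j$ on $B$. By (c2) and \eqref{eq:chain},
\[
 |\bar g(z_k)|=|\bar\phi_j(z_k)-\bar\phi_j(z_j)|\lesssim R^{d+1-d/p}b_j.
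\]
Let $g_B$ be the mean of $g$ over $B$. We average the estimate $|g(x)-g_B|\lesssim\int_B|x-y|^{1-d}|\nabla g(y)|\,\mathrm dy$, see \cite[Lemma 7.16]{GT}, over $x\in B(z_k,2)$. This gives $|\bar g(z_k)-g_B|\lesssim\int_B|\nabla g|$. Consequently $|g_B|\lesssim R^{d+1-d/p}(b_j+b_k)$, and Poincar\'e's inequality yields
\begin{equation}\label{eq:jk}
 \|\phi_j-\phi_k\|_{B_j}\lesssim R\|\nabla g\|_B+R^{d/p}|g_B|\lesssim R^{d+1}(b_j+b_k).
\end{equation}

Third step: gluing. Let $\chi_j^0\coloneqq\theta_j(\cdot/R)$ and
\[
 \chi_j\coloneqq\chi_j^0+\sum_{Z\text{ small}}\eta_Z\bigl(\chi_j^0(z_Z)-\chi_j^0\bigr).
\]
These functions form a partition of unity with $|\nabla\chi_j|\lesssim1$. Each $\chi_j$ has compact support in $B_j$ and is constant on $Z_{1/4}$ for every small cluster $Z$. Hence the finite sum $w\coloneqq\sum_j\chi_jw_j\in W^{1,p}(\R^d)$ is constant on $Z_{1/4}$ if $Z$ is small, and it vanishes on $Z_{1/4}$ if $Z$ is large. So $\nabla w=0$ on $K_{1/4}$, and $\nabla w\in\cN$. On $B_k$,
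\[
 F-\nabla w=\sum_j\chi_j(F-\nabla w_j)-\sum_j(w_j-\phi_k)\nabla\chi_j .
\]
By \eqref{eq:wj} and \eqref{eq:jk}, $\|F-\nabla w\|_{B_k}\lesssim R^{d+1}\sum_{|j-k|\leq5}b_j$. The balls $B_k$ cover $\R^d$ and the balls $B_j^*$ have bounded overlap. Thus $\|F-\nabla w\|\lesssim R^{d+1}\|\curl F\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All three conditions are invariant under dilations, so we may assume $r=100$. By Proposition \ref{prop:reg}(b) and Theorems \ref{thm:nec} and \ref{thm:suff}, both (i) and (ii) are equivalent to $R(\Omega)<\infty$. By the same proposition, the clusters are the components of $K$. Moreover, up to a change of $\ell$, we may replace the length of a path in (n2) by the number of steps of a chain.

Let $K$ be $R$-connected, and let $y,z$ lie in large clusters. Divide the segment $[y,z]$ into at most $1+|y-z|/R$ pieces of length at most $R$. By (c1), choose a point of a large cluster within distance $R$ of each interior division point. By (c2), consecutive points are joined by a chain in a ball of radius $20R$, and a shortest such chain has $O(R^d)$ steps. So there is exactly one large cluster, and it satisfies (n1), (n2) and (n3).

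Conversely, let $K$ be a net and $R\coloneqq10\ell^2$. Then $K_\infty$ is the only large cluster, and (c1) holds. Given $y,z\in K_\infty\cap B(x,6R)$, divide $[y,z]$ into pieces of length at most $1$. Choose points of $K_\infty$ within distance $\ell$ of the interior division points. Consecutive points are joined by chains with at most $\ell(2\ell+2)$ steps. The resulting chain from $y$ to $z$ stays within distance $5\ell^2$ of the segment, which proves (c2).
\end{proof}

\begin{corollary}\label{cor:periodic}
Let $\Omega\subseteq\R^d$ be uniformly Lipschitz and invariant under a lattice of full rank. Then $\curlc$ has closed range if and only if $K$ has exactly one unbounded component.
\end{corollary}
\begin{proof}
A net has exactly one unbounded component. Conversely, let $K_\infty$ be the only unbounded component, and assume $r=100$. Then $K_\infty$ is periodic, which gives (n1). Only finitely many components meet a period cell, which gives (n3). Fix $z_0\in K_\infty$ and a finite $1$-dense subset of the part of $K_\infty$ in a period cell. Join $z_0$ by chains to the points of this subset and to the translates of $z_0$ by a lattice basis. Concatenating translates of these finitely many chains gives (n2).
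\end{proof}

\section{Harmonic Dirichlet fields and nonlocal $H$-topologies}\label{sec:harm}

In this section $d=3$ and $p=2$.

\begin{proof}[Proof of Theorem \ref{thm:harm}]
We may assume $r=100$. If $\Omega$ is range closed, then $K$ is a net, by the closed range theorem and Theorem \ref{thm:main}. From now on, let $K$ be a net, so that $\ran(\curl)$ is closed.

We normalise the potential of each $\nabla\psi\in\cN$ by $\psi[K_\infty]=0$. For $x\in\R^3$, choose $z\in K_\infty$ with $|x-z|\leq\ell$. Poincar\'e's inequality and (r1) at $z$ give $\|\psi\|_{B(x,\ell+1)}\leq C\|\nabla\psi\|_{B(x,\ell+1)}$, with $C$ independent of $x$. Summing the squares over $x\in\Gamma$, we get
\begin{equation}\label{eq:Fr}
 \|\psi\|\leq C'\|\nabla\psi\|.
\end{equation}
This applies in particular to $\psi\in\cW$. Hence $\ran(\gradc)=\nabla\cW$ is closed, and $\Omega$ is range closed.

(a) By \eqref{eq:value} and \eqref{eq:Fr}, the map
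\[
 J\colon\cN\to\ell_2(I),\qquad\nabla\psi\mapsto(\psi[Z])_{Z\in I},
\]
is bounded. It is onto: for $(v_Z)_Z\in\ell_2(I)$, the function $\sum_Zv_Z\eta_Z$ lies in $H^1(\R^3)$ by (n3), its gradient vanishes on $K_{1/4}$, and its values are the $v_Z$. If $J\nabla\psi=0$, then $\theta_i\psi\in\cW$ for all $i\in\Gamma$, by Lemma \ref{lem:values}. By \eqref{eq:Fr}, the series $\sum_i\theta_i\psi$ converges to $\psi$ in $H^1(\R^3)$, so $\psi\in\cW$. Thus $\ker(J)=\nabla\cW$. Since $\cH_D(\Omega)=\cN\ominus\nabla\cW$, the restriction of $J$ to $\cH_D(\Omega)$ is an isomorphism.

(b) By \cite[Theorem 1(b)]{W25}, a range closed set with $\dim\cH_D(\Omega)<\infty$ carries exactly one nonlocal $H$-topology. By (a), this settles the case of finite $I$.

For infinite $I$ we argue as in \cite[Section 5]{W25}. By (a), we may identify $\cH_D(\Omega)$ unitarily with $L_2(0,1)$. Let $b_n$ be multiplication by the function that takes the values $\alpha$ and $\beta$ alternately on intervals of length $1/(2n)$. Let $a_n\in\mathcal M(\alpha,\beta)$ act as $b_n$ on $\cH_D(\Omega)$ and as $\alpha$ on its orthogonal complement. For $\cH_0=\ran(\gradc)$, the sequence $(a_n)_n$ converges to $\frac{\alpha+\beta}2\oplus\alpha$. For $\cH_0=\ker(\curlc)$, it converges to $\frac{2\alpha\beta}{\alpha+\beta}\oplus\alpha$. Both topologies are Hausdorff, so they differ.
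\end{proof}

\begin{corollary}\label{cor:ess}
Let $\Omega\subseteq\R^3$ be uniformly Lipschitz, and consider $\curl\curlc$ as a self-adjoint operator in $\ker(\dive)$. Then $0$ lies outside its essential spectrum if and only if $K$ is a net with finitely many components. The operator is invertible if and only if $K$ is a connected net.
\end{corollary}
\begin{proof}
The kernel of the operator is $\cH_D(\Omega)$. Its non-zero spectrum stays away from $0$ if and only if $c_2(\Omega)<\infty$. Now apply Theorems \ref{thm:main} and \ref{thm:harm}(a).
\end{proof}

\section{Two extremal domains}\label{sec:ex}

Again $d=3$ and $p=2$. Within each of the two uniformly Lipschitz families below, the constants $r$ and $\Lambda$ do not depend on the parameter. The radius $R(\Omega)$ is understood after the fixed dilation that makes $r=100$. All implicit constants are absolute.

\begin{example}[a tapered gap]\label{ex:taper}
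For $L\geq2$ and $0<a\leq\infty$, let
\[
 h(s)\coloneqq Le^{-|s|/L},\qquad\Omega\coloneqq\{x\in\R^3;\ |x_1|<a,\ 0<x_3<h(x_1)\}.
\]
We claim that $c_2(\Omega)\lesssim L$. For $E\in C_c^\infty(\Omega)^3$ put
\[
 U(x)\coloneqq\int_0^{x_3}E_3(x_1,x_2,s)\,\mathrm ds,\qquad v(x_1,x_2)\coloneqq\int_\R E_3(x_1,x_2,s)\,\mathrm ds .
\]
For $k=1,2$, we have $\partial_kU-E_k=\int_0^{x_3}(\partial_kE_3-\partial_3E_k)$ and $\partial_kv=\int_\R(\partial_kE_3-\partial_3E_k)$. By the Cauchy--Schwarz inequality,
\[
 \|E-\nabla U\|_\Omega\leq L\|\curl E\|,\qquad\int_{\R^2}\frac{|\nabla v|^2}h\leq\|\curl E\|^2 .
\]
Since $1/h=L\operatorname{sgn}(x_1)(1/h)'$, integration by parts on the two half-planes $\pm x_1>0$ gives $\int v^2/h\leq2L\int|v\,\partial_1v|/h$. Hence $\int v^2/h\leq4L^2\|\curl E\|^2$. The function $u\coloneqq U-vx_3/h$ is Lipschitz on $\overline\Omega$, has bounded support and vanishes on $\partial\Omega$, so $u\in\cW$. On $\Omega$ we have $|\nabla(vx_3/h)|\leq|\nabla v|+2|v|/h$. As $h\leq L$, it follows that $\|E-\nabla u\|_\Omega\lesssim L\|\curl E\|$, which proves the claim.

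(a) Let $a=L\log L$ with $L$ large. Then $h\geq1$ and $|h'|\leq1$ on $(-a,a)$, and $\Omega$ is uniformly Lipschitz with constants independent of $L$. Suppose that $K$ is $R$-connected. Since $\Omega$ contains a ball of radius $L/4$, (c1) gives $R\gtrsim L$. So (c2) applies to the points $(a/2,0,0)$ and $(a/2,0,\sqrt L)$ of $K$. Every path in $K$ between them reaches $\{|x_1|\geq a\}$. Therefore
\[
 R(\Omega)\gtrsim L\log L,\qquad\text{whereas}\qquad c_2(\Omega)\lesssim L .
\]

(b) For $a=\infty$, the set $\Omega$ is locally Lipschitz and the range is closed, although $K$ has two unbounded components. A similar effect occurs for the perforated horns in \cite{FM26}.
\end{example}

\begin{example}[a coil and a capacitor]\label{ex:LC}
For an integer $n\geq2$, we build a connected union $T$ of edges of $\Z^3$.

The planar polygons
\[
 (s,0)\to(s,s)\to(-s,s)\to(-s,-s)\to(s+1,-s)\to(s+1,0),\qquad s=3n,\dots,4n-1,
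\]
form a simple spiral from $(3n,0)$ to $(4n,0)$. Its mirror image in the $x_1$-axis, run backwards, leads from $(4n,0)$ to $(3n,0)$. Along each of the two, the polar angle $\vartheta$ increases by $2\pi n$. Place them alternately in the planes $x_3=0,1,\dots,2n-1$, and connect consecutive ones by vertical edges. This gives the coil, a simple path from $(3n,0,0)$ to $(3n,0,2n-1)$ along which $\vartheta$ increases by $4\pi n^2$.

For $k=0,\dots,2n-1$, let the plate $P_k$ consist of all edges in $[n,2n]\times[0,n]\times\{k\}$. Attach each even plate by one edge to the segment $\{(n-1,0)\}\times[0,2n-2]$. Attach each odd plate by one edge to the segment $\{(2n+1,0)\}\times[1,2n-1]$. Finally, join $P_0$ and $P_{2n-1}$ to the ends of the coil by the segments $[2n,3n]\times\{0\}\times\{k\}$, $k\in\{0,2n-1\}$. This defines $T$. We put
\[
 \Omega_n\coloneqq(-10n,10n)^3\setminus\bigl(T+[-\tfrac18,\tfrac18]^3\bigr).
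\]
Only finitely many local configurations occur, and in each of them the boundary is locally a Lipschitz graph in a diagonal direction. So the sets $\Omega_n$ are uniformly Lipschitz with common constants. If $R$ is a sufficiently large multiple of $n$, then the exterior of the cube is the only large cluster, and (c1) and (c2) hold. Thus $R(\Omega_n)\lesssim n$.

(a) We claim that $c_2(\Omega_n)\gtrsim n^4$ for large $n$. The two systems of plates lie in $\{x_1>0\}$ and are connected only through the coil. Hence $\vartheta$ has a smooth branch $\tilde\vartheta$ on $O\coloneqq T+(-\frac13,\frac13)^3$ which is the principal branch near the even plates and exceeds it by $4\pi n^2$ near the odd plates.

Fix $\sigma\in C_c^\infty((-10,10)^3)$ which vanishes near the $x_3$-axis and equals $1$ on $\{x\in[-5,5]^3;\ |(x_1,x_2)|\geq1/4\}$. Put $A\coloneqq\sigma(\cdot/n)\nabla\vartheta$. Then $A=\nabla\tilde\vartheta$ on $O$. By scaling, $\|A\|\lesssim n^{1/2}$ and $\|\curl A\|\lesssim n^{-1/2}$. Choose $\zeta\in C_c^\infty(O)$ equal to $1$ on $T+[-\frac14,\frac14]^3$. Then
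\[
 E\coloneqq A-\nabla(\zeta\tilde\vartheta)\in C_c^\infty(\Omega_n)^3,\qquad\|\curl E\|\lesssim n^{-1/2}.
\]

Let $\nabla\psi\in\cN$ and $g\coloneqq\zeta\tilde\vartheta+\psi$. The function $\psi$ is constant on $T+(-\frac18,\frac18)^3$. For every vertex $y$ of an even plate we therefore have
\[
 g(x+e_3)-g(x)=4\pi n^2\qquad\bigl(x\in y+(-\tfrac18,\tfrac18)^3\bigr).
\]
So the integral of $|\partial_3g|^2$ over the box $y+(-\frac18,\frac18)^2\times(-\frac18,\frac98)$ is $\gtrsim n^4$. There are at least $n^3$ such boxes, and they are disjoint. Since $E-\nabla\psi=A-\nabla g$, we obtain $\dist(E,\cN)\gtrsim n^{7/2}$ for large $n$. This proves the claim.

(b) The sets $n^{-3}\Omega_n$ have summable diameters, and $c_2(n^{-3}\Omega_n)\gtrsim n$. Place them along a bounded segment, with disjoint closures. Their union is a bounded open set whose complement is a net, and yet the range of the curl is not closed.
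\end{example}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
The two inequalities follow from Theorems \ref{thm:nec} and \ref{thm:suff}. The first is attained in Example \ref{ex:taper}(a), and the second in Example \ref{ex:LC}(a).
\end{proof}

\section{Conclusion}

For uniformly Lipschitz sets, the closed range property of the curl is a property of the path metric of the conductor. The hypothesis of range closedness in the theory of nonlocal $H$-convergence can thus be checked geometrically. The nonlocal $H$-topology is then ambiguous exactly when the conductor has infinitely many bounded components.

Examples \ref{ex:taper}(b) and \ref{ex:LC}(b) show that some uniformity at small scales is needed for either implication of Theorem \ref{thm:main}. We have not treated mixed boundary conditions or forms of higher degree. Our proofs use that a curl free field with the electric boundary condition has a scalar potential on the whole space, and this is not available in those settings.

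\end{document}
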